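\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mld}{\operatorname{mld}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The threefold gap theorem via Riemann--Roch]{A short proof of the optimal gap theorem for minimal log discrepancies of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xiao proved, using Jiang's analysis of hyperquotient singularities and a computer search, that a non-canonical $\Qq$-Gorenstein threefold has minimal log discrepancy at most $\frac{12}{13}$. We deduce this bound from Reid's Riemann--Roch formula, with neither of these two ingredients.
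\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb C$.

Shokurov's minimal log discrepancy measures how singular a variety is from the point of view of the minimal model program. We write $a(E,X,\Delta)$ for the log discrepancy of a prime divisor $E$ with respect to a pair $(X,\Delta)$, and omit $\Delta$ when it is zero.

\begin{defn}\label{defn: mld}
The \emph{minimal log discrepancy} $\mld(X)$ of a normal $\Qq$-Gorenstein variety $X$ is the infimum of $a(E,X)$ over all prime divisors $E$ over $X$.
\end{defn}

Thus $X$ fails to be canonical exactly when $\mld(X)<1$. Much of the interest in this invariant comes from the following conjecture.

\begin{conj}[Shokurov]\label{conj: acc}
In each fixed dimension, the numbers $\mld(X)$ satisfy the ascending chain condition.
\end{conj}

The conjecture predicts that these numbers do not accumulate to $1$ from below. Jiang proved this for threefolds \cite[Theorem 1.3]{Jia21}, and Liu and Xiao then found the exact size of the gap. Our purpose is to give a short proof of their theorem.

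\begin{thm}[{\cite[Theorem 1.4]{LX21}}]\label{thm: 12/13}
Let $X$ be a normal $\Qq$-Gorenstein threefold with $\mld(X)<1$. Then $\mld(X)\leq\frac{12}{13}$. Consequently, Conjecture \ref{conj: acc} is true for threefolds with $\mld(X)\geq\frac{12}{13}$.
\end{thm}

The bound is attained, by an example which \cite{Jia21} attributes to Alexeev.

\begin{ex}\label{ex: 12/13}
For $j=1,\dots,12$, the residues of $3j,4j,5j$ modulo $13$ add up to
$$12,\ 24,\ 23,\ 22,\ 21,\ 20,\ 19,\ 18,\ 17,\ 16,\ 15,\ 27.$$
Hence the cyclic quotient singularity $X=\frac{1}{13}(3,4,5)$ has $\mld(X)=\frac{12}{13}$.
\end{ex}

The original proof of Theorem \ref{thm: 12/13} has two long parts. First, Jiang reduces to quotients of cDV points and adapts, case by case, the Mori--Reid classification of terminal singularities. This leads to a question on cyclic quotient singularities of dimension $5$. Second, Liu and Xiao answer that question by several computer enumerations. The later papers \cite{LL22,HL25} obtain further results on threefolds by extending the same classification.

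We do not describe the non-canonical point at all. We extract a single divisor from it and study the Riemann--Roch formula on the resulting terminal threefold. The local terms of that formula are the following functions.

\begin{defn}\label{defn: triple}
For integers $r\geq 1$ and $m$, put
$$B_r(m):=\frac{\overline{m}(r-\overline{m})}{2r},$$
where $\overline{m}\in[0,r-1]$ is the residue of $m$ modulo $r$. A \emph{triple} is a tuple of integers $T=(r,b,v)$ with $r\geq 1$, $0\leq b\leq r$, $0\leq v\leq r$ and $\gcd(b,r)=1$. Its \emph{associated function} is
$$g_T(n):=B_r(nb)+B_r(v)-B_r(nb+v),\qquad n\in\Zz.$$
\end{defn}

Theorem \ref{thm: 12/13} will be reduced to the next statement, whose proof is elementary.

\begin{thm}\label{thm: numerical}
Let $g=g_{T_1}+\dots+g_{T_s}$, where $s\geq 0$ and $T_1,\dots,T_s$ are triples. Then there do not exist a real number $\mu$ and an integer $c\leq 1$ such that
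\begin{equation}\label{equ: main}
g(1)=\mu+c+1\qquad\text{and}\qquad g(n)=n\mu+c\quad\text{for }2\leq n\leq 12.
\end{equation}
\end{thm}

\noindent\textit{Idea of the proof of Theorem \ref{thm: 12/13}}. A counterexample yields a divisorial contraction $f\colon Y\to Z$ to a point, with $Y$ terminal, $K_Y+\epsilon E=f^*K_Z$ and $0<\epsilon<\frac{1}{13}$. This reduction is taken from \cite[Theorem 3.1, Lemma 5.1]{Jia21}; according to \cite{Jia21}, its main step was also found by Han and Liu. We include its short proof. Vanishing, together with Serre duality on both $Y$ and $Z$, then gives
$$\chi(Y,-nK_Y)=\chi(Y,-nK_Y-E)\quad\text{for }1\leq n\leq 12,$$
and Reid's formula turns these equalities into (\ref{equ: main}). Comparing $\chi(D)$ with $\chi(D-E)$ through Reid's formula is Kawakita's method. He used it for divisors of positive discrepancy in \cite{Kaw01}, and for crepant divisors in \cite{Kaw15}, which is the closest model for our argument. Here the discrepancy is negative.

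To prove Theorem \ref{thm: numerical}, we split the triples until all have $r\leq 12$. This is the unpacking of baskets of J.~A.~Chen and M.~Chen \cite[Section 2]{CC10}, extended to keep track of $v$. The functions $g_T$ are subadditive and $r$-periodic, and this forces $c=1$ and $v=1$. What remains is one system of equations in round-downs, of the kind considered in \cite{LX21}, and it can be excluded in a few lines.

\medskip

\noindent\textit{Sketch of the paper}. Section 2 lists the standard results that we quote and establishes the properties of $g_T$. Section 3 contains the calculation with round-downs. Theorems \ref{thm: numerical} and \ref{thm: 12/13} are proved in Sections 4 and 5 respectively. No result of \cite{Jia21} or \cite{LX21} is assumed.

\section{Prerequisites}

\subsection{Vanishing, duality, and Riemann--Roch}

Our terminology is that of \cite{KM98}, and we use the minimal model program in the form given in \cite{BCHM10}. For a Weil divisor $D$ on a normal projective variety $V$, we write $\chi(V,D):=\chi(V,\Oo_V(D))$.

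\begin{thm}[{\cite[Theorem 1-2-5, Remark 1-2-6]{KMM87}}]\label{thm: vanishing}
Let $f\colon Y\to Z$ be a projective birational morphism with $Y$ klt, and $D$ a $\Qq$-Cartier Weil divisor on $Y$ such that $D-K_Y$ is $f$-nef. Then $R^if_*\Oo_Y(D)=0$ for all $i>0$.
\end{thm}

\begin{thm}[{\cite[Corollary 5.25, Theorem 5.71]{KM98}}]\label{thm: duality}
Let $D$ be a $\Qq$-Cartier Weil divisor on a projective klt threefold $V$. Then $\Oo_V(D)$ is Cohen--Macaulay, and Serre duality gives $\chi(V,D)=-\chi(V,K_V-D)$.
\end{thm}

Let $Y$ be a projective $\Qq$-factorial terminal threefold. Its non-Gorenstein points deform locally to finitely many cyclic quotient points $Q$, of types $\frac{1}{r_Q}(1,-1,b_Q)$ with $0<b_Q<r_Q$ and $\gcd(b_Q,r_Q)=1$. These form the \emph{basket} of $Y$. Near each point of $Y$, a Weil divisor $D$ is linearly equivalent to $iK_Y$ for some integer $i\geq 0$ \cite[Corollary 5.2]{Kaw88}. We put $i_Q(D):=i$ for all $Q$ arising from that point. Modulo $r_Q$, the number $i_Q(D)$ is well defined and additive in $D$, and $i_Q(K_Y)\equiv 1$.

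\begin{thm}[{\cite[Theorem 10.2]{Rei87}}]\label{thm: rr}
With this notation,
\begin{align*}
\chi(Y,D)={}&\chi(Y,\Oo_Y)+\frac{1}{12}D(D-K_Y)(2D-K_Y)+\frac{1}{12}D\cdot c_2(Y)\\
&+\sum_Q\Big(-i_Q(D)\frac{r_Q^2-1}{12r_Q}+\sum_{j=0}^{i_Q(D)-1}B_{r_Q}(jb_Q)\Big).
\end{align*}
\end{thm}

Subtracting the formula for $D$ from the one for $D+K_Y$, we get
\begin{equation}\label{equ: rr difference}
\chi(Y,D+K_Y)-\chi(Y,D)=\frac{1}{2}D^2\cdot K_Y+\sum_QB_{r_Q}\big(i_Q(D)b_Q\big)+\kappa,
\end{equation}
where $\kappa$ does not depend on $D$. The classification of terminal threefold singularities enters our proof only through this formula.

\subsection{Associated functions of triples}

The function $B_r$ is even and $r$-periodic. Hence $g_T$ is $r$-periodic, and the triples $(r,b,v)$ and $(r,r-b,r-v)$ have the same associated function. We write $\|m\|_r$ for the distance from $m$ to $r\Zz$, and $m^+:=\max\{m,0\}$.

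\begin{lem}\label{lem: basic}
Let $T=(r,b,v)$ be a triple and let $m,n\in\Zz$.
\begin{enumerate}
\item $g_T(n)=G(\overline{nb})$, where
$$G(x):=\frac{1}{r}\min\{xv,(r-x)(r-v)\}\quad\text{for }x\in[0,r].$$
In particular, $g_T(n)=0$ if $v=0$ or $r\mid n$. If $v=1$, then $g_T(n)$ is the fractional part $\{\frac{nb}{r}\}$.
\item $g_T(m+n)\leq g_T(m)+g_T(n)$.
\item If $v\leq\frac{r}{2}$, then $g_T(n)+g_T(-n)=\min\{\|nb\|_r,v\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x=\overline{nb}$. We have $xv\leq(r-x)(r-v)$ if and only if $x+v\leq r$, and in this case
$$g_T(n)=\frac{x(r-x)+v(r-v)-(x+v)(r-x-v)}{2r}=\frac{xv}{r}.$$
If $x+v>r$, the same computation applies to $r-x$ and $r-v$.

(2) The function $G$ is concave and $G(0)=G(r)=0$. So $G(x+y)\leq G(x)+G(y)$ for $x,y\in[0,r]$ with $x+y\leq r$. If $x+y>r$, the same inequality for the function $t\mapsto G(r-t)$ at the points $r-x$ and $r-y$ reads $G(x+y-r)\leq G(x)+G(y)$.

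(3) Let $x=\|nb\|_r$, so that $x+v\leq r$. The left-hand side equals
\[
G(x)+G(r-x)=\frac{xv}{r}+\frac{1}{r}\min\{(r-x)v,x(r-v)\}=\min\{v,x\}.\qedhere
\]
\end{proof}

The next lemma allows us to assume that $r\leq 12$.

\begin{lem}\label{lem: split}
Let $T=(r,b,v)$ be a triple with $r\geq 13$. Then there exist triples $T'=(r',b',v')$ and $T''=(r'',b'',v'')$ with $r',r''<r$, and a rational number $\lambda$, such that
$$g_T(n)=g_{T'}(n)+g_{T''}(n)+n\lambda\quad\text{for }1\leq n\leq 12.$$
\end{lem}

\begin{proof}
For every integer $m\geq 0$,
$$B_r(m)=\frac{m(r-m)}{2r}+\sum_{k\geq 1}(m-kr)^+,$$
since the two sides agree for $m<r$ and neither changes when $m$ is replaced by $m+r$. Therefore every triple satisfies
\begin{equation}\label{equ: positive parts}
g_T(n)=\frac{nbv}{r}+\sum_{k\geq 1}\big((nb-kr)^+-(nb+v-kr)^+\big)\quad\text{for }n\geq 0.
\end{equation}

As $\gcd(b,r)=1$, we have $0<b<r$, and there are integers $r',b'$ with $0<r'<r$ and $rb'-r'b=1$. Set
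$$v':=\Big\lfloor\frac{r'v}{r}\Big\rfloor,\qquad (r'',b'',v''):=(r-r',b-b',v-v').$$
Then $rb''-r''b=-1$ and $v''=\lceil\frac{r''v}{r}\rceil$. It follows that $T'$ and $T''$ are triples.

Fix $n\in[1,12]$ and $k\geq 1$. Let $(w,w',w'')$ be either $(0,0,0)$ or $(v,v',v'')$, and put
$$M:=nb+w-kr,\quad M':=nb'+w'-kr',\quad M'':=nb''+w''-kr''.$$
Then $M=M'+M''$ and $rM'-r'M=n+(rw'-r'w)$. Since $0<n<r$ and $-r<rw'-r'w\leq 0$, we get
$$\Big|M'-\frac{r'}{r}M\Big|<1.$$
So the integer $M'$ lies in the closed interval with endpoints $0$ and $M$, and hence $M^+=(M')^++(M'')^+$. By (\ref{equ: positive parts}), the lemma holds with $\lambda=\frac{bv}{r}-\frac{b'v'}{r'}-\frac{b''v''}{r''}$.
\end{proof}

\section{A lemma for calculation}

\begin{lem}\label{lem: round down}
There are no real numbers $x_1,\dots,x_s\in[0,1)$ such that
$$F(n):=\sum_{i=1}^s\lfloor nx_i\rfloor=2n-1\quad\text{for every integer }n\in[2,12].$$
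\end{lem}

\begin{proof}
Suppose that there are. Since $F(2)=3$, exactly three of the $x_i$ are at least $\frac{1}{2}$. Call these \emph{large} and the others \emph{small}. We have
$$(\lfloor 2t\rfloor,\lfloor 3t\rfloor,\lfloor 4t\rfloor)=
\begin{cases}
(1,1,2)&\text{if }t\in[\frac12,\frac23),\\
(1,2,2)&\text{if }t\in[\frac23,\frac34),\\
(1,2,3)&\text{if }t\in[\frac34,1).
\end{cases}$$
Every summand of $F$ is non-decreasing in $n$, and $F(3)-F(2)=F(4)-F(3)=2$. So at each of these two steps, one of the three large summands stays constant. We may thus name the large numbers $x,y,z$, with $x\in[\frac12,\frac23)$ and $y\in[\frac23,\frac34)$.

If $z<\frac23$, the large numbers contribute $4$ to $F(3)=5$. Then some small number is at least $\frac13$, and $F(12)\geq 6+8+6+4>23$. If $\frac23\leq z<\frac34$, they contribute $6$ to $F(4)=7$. Then some small number is at least $\frac14$, and $F(12)\geq 6+8+8+3>23$. Therefore $z\geq\frac34$.

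Now $F(12)=23=6+8+9$ shows that $x<\frac{7}{12}$, that $z<\frac56$, and that the small numbers contribute nothing to $F(n)$ for $n\leq 12$. We deduce in turn:
\begin{itemize}
\item $z\geq\frac45$, because $F(5)=9$, $\lfloor 5x\rfloor=2$ and $\lfloor 5y\rfloor=3$;
\item $y<\frac{7}{10}$, because $F(10)=19$, $\lfloor 10x\rfloor=5$ and $\lfloor 10z\rfloor=8$;
\item $x\geq\frac47$, because $F(7)=13$, $\lfloor 7y\rfloor=4$ and $\lfloor 7z\rfloor=5$.
\end{itemize}
But then $17=F(9)\geq 5+6+7$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{thm: numerical}}

\begin{proof}[Proof of Theorem \ref{thm: numerical}]
Suppose that (\ref{equ: main}) holds. By repeated use of Lemma \ref{lem: split}, which changes $\mu$ but not $c$, we may assume that every $T_i=(r_i,b_i,v_i)$ has $r_i\leq 12$. We replace $T_i$ by $(r_i,r_i-b_i,r_i-v_i)$ if $v_i>\frac{r_i}{2}$, and then discard the triples with $v_i=0$. Now $1\leq v_i\leq\frac{r_i}{2}$ for all $i$. At least one triple remains, because $2g(1)-g(2)=c+2$ and $2g(2)-g(4)=c$ cannot both vanish.

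Let $T=(r,b,v)$ be any of the $T_i$. Since $r\leq 12$, it has a multiple $N\in[7,12]$. For $n\in\{2,3,4,5\}$, the integers $n$, $N-n$ and $N$ lie in $[2,12]$. Applying Lemma \ref{lem: basic}(2) to the other triples and Lemma \ref{lem: basic}(1)(3) to $T$, we obtain
\begin{align*}
1\geq c&=g(n)+g(N-n)-g(N)\\
&\geq g_T(n)+g_T(N-n)-g_T(N)=\min\{\|nb\|_r,v\}.
\end{align*}
As $r\geq 2$, one of $2b,3b$ is nonzero modulo $r$, so $c=1$. If $v\geq 2$, then $r\geq 4$, so $2b,3b,4b,5b$ are distinct modulo $r$. One of them is then not congruent to $0$ or $\pm1$, which contradicts the inequality. Hence $v=1$.

Put $x_i:=\frac{b_i}{r_i}\in(0,1)$. By Lemma \ref{lem: basic}(1), $g(n)=\sum_i\{nx_i\}$. So for $2\leq n\leq 12$,
$$\sum_i\lfloor nx_i\rfloor=ng(1)-g(n)=n(\mu+2)-(n\mu+1)=2n-1.$$
This contradicts Lemma \ref{lem: round down}.
\end{proof}

\section{Proof of Theorem \ref{thm: 12/13}}

We first pass to a divisorial contraction, following \cite{Jia21}.

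\begin{lem}\label{lem: reduction}
Suppose that a normal $\Qq$-Gorenstein threefold $X$ satisfies $\frac{12}{13}<\mld(X)<1$. Then there is a birational morphism $f\colon Y\to Z$ of projective $\Qq$-factorial threefolds such that
\begin{enumerate}
\item $Y$ is terminal and $Z$ is klt,
\item the exceptional locus of $f$ is a prime divisor $E$, and $-E$ is $f$-ample,
\item $K_Y+\epsilon E=f^*K_Z$ with $0<\epsilon<\frac{1}{13}$, and
\item $f(E)$ is a point $P$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1}. We construct quasi-projective $Y$ and $Z$ satisfying (1)--(3).

We may assume that $X$ is affine. As $X$ is klt, only finitely many exceptional divisors over $X$ have log discrepancy at most $1$ \cite[Proposition 2.36]{KM98}. By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $\pi\colon W\to X$, with $W$ $\Qq$-factorial, which extracts exactly these divisors. Write $K_W+\Delta=\pi^*K_X$. Then $\Delta$ is effective, exceptional and nonzero.

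Choose a rational number $\eta>0$ such that $(W,(1+\eta)\Delta)$ is klt, and run an MMP with scaling over $X$ for $K_W+(1+\eta)\Delta\equiv_X\eta\Delta$. It terminates by \cite[Corollary 1.4.2]{BCHM10}. On the last model the transform of $\Delta$ is effective, exceptional and nef over $X$, so it is zero by the negativity lemma. Hence some step is a divisorial contraction. Let $f\colon Y\to Z$ be the first one. Then $Y$ and $Z$ are $\Qq$-factorial and (2) holds.

Let $\Delta_Y$ and $\Delta_Z$ be the transforms of $\Delta$. Both $K_Y+\Delta_Y$ and $K_Z+\Delta_Z$ are pullbacks of $K_X$. In particular, $Z$ is klt. The map $W\dashrightarrow Y$ is an isomorphism in codimension one, so every divisor $E'$ exceptional over $Y$ is exceptional over $W$, and
$$a(E',Y)\geq a(E',Y,\Delta_Y)=a(E',X)>1.$$
This proves (1). Define $\epsilon$ by $K_Y+\epsilon E=f^*K_Z$. Since $K_Y\equiv_X-\Delta_Y$ is $f$-ample, $\epsilon>0$. Then (3) follows from
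$$1-\epsilon=a(E,Z)\geq a(E,Z,\Delta_Z)=a(E,X)>\tfrac{12}{13}.$$

\noindent\textbf{Step 2}. We prove (4).

Suppose that $f(E)$ is a curve, and let $S$ be the pullback of a general hyperplane section of $Z$. Terminal threefolds have isolated singularities. So by Bertini's theorem, $S$ is a smooth surface in the smooth locus of $Y$, and $E|_S$ is a nonzero reduced curve contracted by $f$. Let $C$ be a component of $E|_S$. Then $k:=K_S\cdot C=K_Y\cdot C$ is a positive integer, and $-C^2\leq k+2$ on $S$ by the genus formula. Thus
$$k=-\epsilon E|_S\cdot C\leq-\epsilon C^2\leq\epsilon(k+2),$$
and $\epsilon\geq\frac13$, contradicting (3).

\medskip

\noindent\textbf{Step 3}. We make $Y$ and $Z$ projective.

Since $Z\setminus\{P\}\cong Y\setminus E$ has isolated singularities, we may shrink $Z$ so that it is smooth outside $P$. Take a projective closure of $Z$, resolve its singularities along the boundary, and extend $f$ by the identity away from $P$. Only smooth points have been added, so $\Qq$-factoriality and (1)--(4) are preserved. The new $Y$ is projective because $-E$ is $f$-ample.
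\end{proof}

\begin{lem}\label{lem: euler}
Let $f\colon Y\to Z$ be as in Lemma \ref{lem: reduction}, and put
$$d(n):=\chi(Y,-nK_Y)-\chi(Y,-nK_Y-E).$$
Then $d(-1)\geq 0$, $d(0)=1$, and $d(n)=0$ for $1\leq n\leq 12$.
\end{lem}

\begin{proof}
Recall that $f_*\Oo_Y(\lfloor f^*A\rfloor)=\Oo_Z(A)$ for every Weil divisor $A$ on $Z$. Since $0<13\epsilon<1$, we have
\begin{equation}\label{equ: round pullback}
\lfloor f^*(mK_Z)\rfloor=mK_Y,\qquad\lfloor f^*(-mK_Z)\rfloor=-mK_Y-E\qquad(1\leq m\leq 13).
\end{equation}
Moreover, $K_Y\equiv_Z-\epsilon E$, so $mK_Y$ and $-mK_Y-E\equiv_Z-(1-m\epsilon)E$ are $f$-nef for $0\leq m\leq 13$. By Theorem \ref{thm: vanishing}, we have $\chi(Y,D)=\chi(Z,f_*\Oo_Y(D))$ whenever
$$D=(n+1)K_Y\text{ with }0\leq n\leq 12,\quad\text{or}\quad D=-nK_Y-E\text{ with }-1\leq n\leq 12.$$

For $0\leq n\leq 12$, we apply Theorem \ref{thm: duality} on $Y$, then (\ref{equ: round pullback}), and then Theorem \ref{thm: duality} on $Z$:
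$$\chi(Y,-nK_Y)=-\chi(Y,(n+1)K_Y)=-\chi(Z,(n+1)K_Z)=\chi(Z,-nK_Z).$$
For $1\leq n\leq 12$, (\ref{equ: round pullback}) also gives $\chi(Y,-nK_Y-E)=\chi(Z,-nK_Z)$, so $d(n)=0$. Since $f_*\Oo_Y(-E)$ is the ideal sheaf of $P$, we get $d(0)=1$. Finally, $d(-1)$ is the length of the sheaf $f_*\Oo_Y(K_Y)/f_*\Oo_Y(K_Y-E)$, which vanishes outside $P$. So $d(-1)\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: 12/13}]
Suppose that $\frac{12}{13}<\mld(X)<1$, and take $f\colon Y\to Z$ and $d$ as in Lemmas \ref{lem: reduction} and \ref{lem: euler}. For each $Q$ in the basket of $Y$, let $v_Q$ be the residue of $i_Q(E)b_Q$ modulo $r_Q$. Let $g$ be the sum of the associated functions of the triples $(r_Q,b_Q,v_Q)$.

Apply (\ref{equ: rr difference}) to $D=-nK_Y$ and to $D=-nK_Y-E$, and subtract. As $B_r$ is even, for every $n\in\Zz$ we get
\begin{align*}
d(n-1)-d(n)={}&-nK_Y^2\cdot E-\frac12K_Y\cdot E^2\\
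&+\sum_Q\big(B_{r_Q}(nb_Q)-B_{r_Q}(nb_Q+v_Q)\big).
\end{align*}
With $\mu:=K_Y^2\cdot E$ and $c:=\frac12K_Y\cdot E^2+\sum_QB_{r_Q}(v_Q)$, this reads
$$g(n)=n\mu+c+d(n-1)-d(n).$$
We now insert the values from Lemma \ref{lem: euler}. Since $g(0)=0$, the case $n=0$ shows that $c=1-d(-1)$, an integer which is at most $1$. The cases $1\leq n\leq 12$ are exactly (\ref{equ: main}). This contradicts Theorem \ref{thm: numerical} and proves the first assertion.

For the second, Definition \ref{defn: mld} allows divisors on $X$ itself, so $\mld(X)\leq 1$. The only values in $[\frac{12}{13},+\infty)$ are therefore $\frac{12}{13}$ and $1$.
\end{proof}

\begin{rem}
If only exceptional divisors are allowed in Definition \ref{defn: mld}, the first assertion of Theorem \ref{thm: 12/13} is unchanged. The second also remains true: the additional values come from terminal threefolds, and have the form $1+\frac1n$ by \cite{Kaw92}.
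\end{rem}

\begin{rem}
In Example \ref{ex: 12/13}, the weighted blow-up with weights $\frac{1}{13}(3,4,5)$ has $\epsilon=\frac{1}{13}$, and the first equality in (\ref{equ: round pullback}) fails for $m=13$. Only the equation for $n=12$ is lost. Indeed, the numbers $\frac35,\frac23,\frac34$, which come from the three singular points of this blow-up, satisfy the equations of Lemma \ref{lem: round down} for $2\leq n\leq 11$.
\end{rem}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CC10]{CC10} J. A. Chen and M. Chen, \textit{Explicit birational geometry of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 365--394.

\bibitem[HL25]{HL25} J. Han and J. Liu, \textit{On termination of flips and exceptionally noncanonical singularities}, Geom. Topol. \textbf{29} (2025), 399--441.

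\bibitem[Jia21]{Jia21} C. Jiang, \textit{A gap theorem for minimal log discrepancies of noncanonical singularities in dimension three}, J. Algebraic Geom. \textbf{30} (2021), 759--800.

\bibitem[Kwk01]{Kaw01} M. Kawakita, \textit{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. \textbf{145} (2001), 105--119.

\bibitem[Kwk15]{Kaw15} M. Kawakita, \textit{The index of a threefold canonical singularity}, Amer. J. Math. \textbf{137} (2015), 271--280.

\bibitem[Kwm88]{Kaw88} Y. Kawamata, \textit{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. (2) \textbf{127} (1988), 93--163.

\bibitem[Kwm92]{Kaw92} Y. Kawamata, \textit{The minimal discrepancy coefficients of terminal singularities in dimension $3$}, appendix to V. V. Shokurov, \textit{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 201--203.

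\bibitem[KMM87]{KMM87} Y. Kawamata, K. Matsuda, and K. Matsuki, \textit{Introduction to the minimal model problem}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem[LL22]{LL22} J. Liu and Y. Luo, \textit{Second largest accumulation point of minimal log discrepancies of threefolds}, arXiv:2207.04610, 2022.

\bibitem[LX21]{LX21} J. Liu and L. Xiao, \textit{An optimal gap of minimal log discrepancies of threefold non-canonical singularities}, J. Pure Appl. Algebra \textbf{225} (2021), 106674; arXiv:1909.08759.

\bibitem[Rei87]{Rei87} M. Reid, \textit{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.

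\end{thebibliography}

\end{document}
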